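\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=1in]{geometry}

\newcommand{\bn}{\mathbf{n}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\allowdisplaybreaks

\begin{document}

\title{Identifiability of ghost populations from the site frequency spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the expected site frequency spectrum of a set of sampled populations determines the history of unsampled, or ghost, populations from which they have received migrants.
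The result covers piecewise constant histories with any number of epochs, splits and ghosts.
Its main assumption is that, going backwards in time, ghosts are reached one at a time through continuous migration at a non-integer scaled rate.
The number of ghosts and all population sizes, migration rates and event times are then identified, even from the folded spectrum of a single population.
In compact parametric models a finite sample suffices, and the Bayesian posterior contracts around the true history at a polynomial rate.
The proof rests on a unique continuation property of Wright--Fisher diffusions with migration.
\end{abstract}

\section{Introduction}

Past population sizes, separation times and gene flow are routinely estimated from the site frequency spectrum, which counts polymorphic sites according to their allele counts in each sampled population.
Popular implementations include \texttt{dadi} \citep{gutenkunst}, \texttt{fastsimcoal2} \citep{excoffier} and \texttt{moments} \citep{jouganous}.
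A sample rarely covers every population that has contributed to its ancestry.
The missing ones are known as ghosts \citep{beerli,slatkin}.
They distort the spectrum \citep{marchi}, and are often themselves the object of study, as in models of archaic gene flow and ancestral structure in humans \citep{ragsdalegravel,ragsdale}.

This paper is about the identifiability of such models.
A class of histories is identifiable if different members have different expected spectra.
Without this property, no amount of sequence data can single out the true history from its spectrum.
Ghosts give particular cause for doubt, because their allele frequencies are integrated out of the data.
Indeed, for a pair of sequences, population structure has the same effect as a suitable change in population size \citep{mazet}.

The theory is well developed for a single randomly mating population.
\citet{myers} showed that arbitrary size histories are not identifiable.
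\citet{bhaskar} proved that piecewise constant, piecewise exponential and related histories are, with explicit sample sizes.
Later work treats multiple mergers \citep{spence}, minimax lower bounds \citep{terhorst} and the geometry of the set of spectra \citep{rosen}.
The results on size histories reduce the spectrum to a Laplace transform of one function of time, a reduction which is lost under migration.
We know of no published identifiability theorem for the spectrum which allows an unsampled population.

We prove such a theorem for piecewise constant histories in which ghosts are reached one at a time by migration.
Neither the number of epochs, nor the number of ghosts, nor the graph relating the populations needs to be known.
The main step is to show that integrating out the allele frequency of a ghost loses no information: the joint spectrum of the sampled populations and the ghost is determined by its marginal.
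We combine identifiability with the posterior contraction theory of \citet{ggv} to obtain a guarantee for Bayesian inference.

Two examples illustrate the scope of the result.
All six parameters of the isolation-with-migration model are identified by sampling only one of its two populations, unless the scaled rate of immigration into that population is an integer.
Likewise, any number of archaic populations are identified if their gene flow ceased at different times and had non-integer scaled rates.

Section \ref{sec:prelim} introduces the model and states the technical lemmas.
Section \ref{sec:main} contains the main results, Section \ref{sec:examples} the examples, and Section \ref{sec:discussion} a discussion of the assumptions.
Sections \ref{sec:proofs} and \ref{sec:lemmas} contain the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{A state space of histories}

Time runs backwards from the present.
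Let $P_{-1}=\{1,\dots,d\}$ be the sampled populations.
A \emph{history} $\theta$ consists of times $0=\tau_0<\dots<\tau_E<\tau_{E+1}=\infty$ and, for each epoch $[\tau_e,\tau_{e+1})$,
\begin{itemize}
\item a finite set $P_e$ of populations, where $P_{-1}\subseteq P_0$ and $|P_E|=1$;
\item coalescence rates $c_j>0$ and migration rates $m_{jl}\ge0$ for $j,l\in P_e$, with $m_{jj}=0$;
\item a stochastic matrix $\Gamma_e$ indexed by $P_{e-1}\times P_e$, where $\Gamma_0$ is the inclusion.
\end{itemize}
Genealogies follow the structured coalescent \citep{notohara}.
Within an epoch, each pair of lineages in $j$ merges at rate $c_j$, and each lineage moves from $j$ to $l$ at rate $m_{jl}$.
At time $\tau_e$, lineages move independently according to $\Gamma_e$.
The scaled migration rates are
\[
\kappa_{jl}:=2m_{jl}/c_j .
\]
In the usual diploid notation, $\kappa_{jl}$ is the quantity $4Nm$ for gene flow from $l$ into $j$.

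We say that $g\in P_e$ is a \emph{ghost entering at $\tau_e$} if column $g$ of $\Gamma_e$ is zero.
For $e=0$ this is a living population which was not sampled.
For $e>0$ it is a population which, forwards in time, died out or became isolated at $\tau_e$.
A history is \emph{admissible} if the following hold for every $e$.
\begin{enumerate}
\item[(A1)] The nonzero columns of $\Gamma_e$ are linearly independent.
\item[(A2)] At most one ghost enters at $\tau_e$. If $g$ does, then $\kappa_{ig}>0$ for some $i\in P_e$.
\item[(A3)] If $e\ge1$, then $\Gamma_e$ is not a permutation matrix carrying the rates of epoch $e-1$ to those of epoch $e$.
\end{enumerate}
It is \emph{nonresonant} if $i$ in (A2) can always be chosen so that $\kappa_{ig}$ is not an integer.

\begin{rmk}
Condition (A1) allows splits, populations of admixed origin, and admixture pulses among populations which have already entered.
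Condition (A3) only removes times at which nothing happens.
Once a ghost has entered it is treated like any other population, so many ghosts can coexist and exchange migrants.
\end{rmk}

For a sample of sizes $\bn\in\bbN_0^d$, let $L_\theta(\bn)$ be the expected total branch length of its genealogy.
Under infinite-sites mutation at unit rate, this is the expected number of segregating sites.
By subsampling, the expected spectrum of the sample, folded or not, determines $L_\theta(\bn')$ for every $\bn'\le\bn$.

\subsection{The spectrum as a distribution}

Fix an epoch with population set $P$, and put $Q=[0,1]^P$.
Write $\|\cdot\|$ for the supremum norm, and $C$ for constants which may depend on the history and change between occurrences.
A \emph{distribution} on a cube is a continuous linear functional on the functions which are smooth up to its boundary.

Allele frequencies evolve as a diffusion with generator
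\[
G=\sum_j\frac{c_j}{2}K_j+\sum_{j,l}m_{jl}(x_l-x_j)\partial_j,\qquad K_j:=x_j(1-x_j)\partial_j^2 .
\]
Its Feller semigroup $U_s$ satisfies $U_sx^{\bn}=\bbE_{\bn}[x^{\bn(s)}]$, where $\bn(s)$ counts the ancestral lineages in each population \citep{shiga}.
On the polynomials of degree at most $n$, $U_s$ acts as the invertible matrix $e^{sG}$.

For $t$ in the epoch, define a linear functional $\Phi_t$ on polynomials by letting $-\Phi_t(x^{\bn})$ be the expected total branch length of a sample $\bn\in\bbN_0^P$ taken at time $t$.
Let
\[
Sf:=\sum_j\big(\partial_jf(\zero)-\partial_jf(\one)\big).
\]
Then $-Sx^{\bn}$ equals $|\bn|=\sum_j n_j$ if $|\bn|\ge2$, and zero otherwise.
For $t\le t'$ in the same epoch, the Markov property gives
\begin{equation}\label{evolution}
\Phi_t(f)=\int_0^{t'-t}SU_sf\,\rmd s+\Phi_{t'}(U_{t'-t}f),\qquad
\Phi_{\tau_e-}(f)=\Phi_{\tau_e}(f\circ\Gamma_e).
\end{equation}
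The data are the values $\Phi_{\tau_0-}(x^{\bn})=-L_\theta(\bn)$.
In the last epoch, with coalescence rate $c$, the formula of \citet{watterson} reads
\begin{equation}\label{last}
\Phi_t(f)=\frac2c\int_0^1\frac{f(x)-(1-x)f(0)-xf(1)}{x(1-x)}\,\rmd x .
\end{equation}

When working within one epoch, we shift time so that the epoch contains $[0,\tau]$, read $\Phi_\tau$ as a left limit if the epoch ends at $\tau$, and set $I=[0,\tau/2]$.

\begin{lem}\label{lem:basic}
Each $\Phi_t$ extends to a distribution of order one which is invariant under $x\mapsto\one-x$.
If $f\ge0$ and $f(\zero)=f(\one)=0$, then $\Phi_t(f)\ge0$.
For $t\in I$ and polynomials $f$ of degree at most $n$, we have $|\Phi_t(f)|\le C\log(n+2)\|f\|$.
\end{lem}

Thus $\Phi_t$ is a positive measure away from $\zero$ and $\one$.
It is the folded spectrum of population allele frequencies.

Let $\phi^j_\zeta$ replace the coordinate $x_j$ by $e^\zeta x_j/(1-x_j+e^\zeta x_j)$.
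Let $\calA_{p,\eta}$ consist of the families $(T_t)_{t\in I}$ of distributions on a cube such that, for every $j$ and every smooth $f$, the function
\[
(t,\zeta)\mapsto T_t(f\circ\phi^j_\zeta)
\]
extends holomorphically to $\{\operatorname{dist}(t,I)<\eta,\ |\zeta|<\eta\}$ and is bounded there by $C\|f\|_{C^p}$.
If the cube is a point, $\zeta$ is omitted.
With the least such $C$ as norm, $\calA_{p,\eta}$ is a Banach space.
Let $\calA$ be the union of these spaces.

\begin{lem}\label{lem:analytic}
We have $\Phi\in\calA$, and $\supp\Phi_t=Q$ for $t\in I$.
Moreover, for any $T\in\calA$, $t\in I$ and coordinate $j$:
\begin{enumerate}
\item[(i)] if $T_t$ vanishes on a relatively open set $O$, then it vanishes on $\phi^j_\zeta(O)$ for all $\zeta\in\bbR$;
\item[(ii)] if $h$ is smooth and does not depend on $x_j$, then $\psi\mapsto T_t(\psi(x_j)h)$ is given on $(0,1)$ by a real analytic function.
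\end{enumerate}
\end{lem}

The next lemma reads the current rates from the behavior of $\Phi_0$ at the vertices of $Q$.

\begin{lem}\label{lem:vertices}
(i) As $|\bn|\to\infty$ in $\bbN_0^P$,
\[
-\Phi_0\Big(\prod_j(1-x_j)^{n_j}\Big)=\sum_j\frac{2}{c_j}\log(1+n_j)+O\big(\sqrt{\log|\bn|}\big).
\]
(ii) Let $v\notin\{\zero,\one\}$ be a vertex of $Q$, and put $\beta_j(v)=\sum_l\kappa_{jl}|v_l-v_j|$.
If $n_j=n^{a_j}$ for fixed positive integers $a_j$, then as $n\to\infty$,
\[
\Phi_0\Big(\prod_j(1-|x_j-v_j|)^{n_j}\Big)=n^{-\sum_ja_j\beta_j(v)+o(1)} .
\]
\end{lem}

\subsection{Boundary values}\label{sec:boundary}

Fix $i\in P$.
Identify the face $\{x_i=0\}$ with $F=[0,1]^{P\setminus\{i\}}$, write $z$ for its points, and put $\beta(z)=\sum_{l\ne i}\kappa_{il}z_l$.
Let $T$ be either $\Phi$ or a difference $D=\Phi-\Phi'$, where $\Phi'$ comes from a history with the same populations and rates on $[0,\tau]$.
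Define families of distributions on $F$ by
\[
V_N(t)(h):=T_t\big((1-x_i)^Nh(z)\big).
\]

\begin{lem}\label{lem:expansion}
There are families $W_{k,r}\in\calA$, finitely many of them nonzero for each $k$, such that for every $q\in\bbN_0$,
\begin{equation}\label{expansion}
N^{\beta}V_N=\sum_{k=0}^q\sum_{r\ge0}N^{-k}(\log N)^rW_{k,r}+O(N^{-q-1/2})
\end{equation}
in some $\calA_{p,\eta}$ depending on $q$.
Write $W=W_{0,0}$.
\begin{enumerate}
\item[(i)] If $T=\Phi$, the terms with $k=0$ are $W-(2/c_i)(\log N)\delta_{\zero}$.
\item[(ii)] If $T=D$ and $W$ vanishes for all $t\in I$, then so does every $W_{k,r}$.
\item[(iii)] If $T=D$ and $W$ vanishes to exact order $k\ge0$ at $t=0$, then $W_{k,r}(0)=0$ for $r\ge1$ and $W_{k,0}(0)=(-2/c_i)^k\,\partial_t^kW(0)/k!\ne0$.
\end{enumerate}
\end{lem}

We call $W$ the \emph{boundary value} of $T$.
It has the following unique continuation property.

\begin{lem}\label{lem:uc}
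If the boundary value of $D$ vanishes for all $t\in I$, then $D_0=0$.
\end{lem}

\begin{rmk}
The exponent $\beta$ goes back to the island model of \citet{wright}.
For operators of this type, \citet{em13} developed a general regularity theory, and \citet{em16} derived a formal expansion like \eqref{expansion} in a model case with a varying exponent.
We give direct proofs because we need analytic coefficients, and uniformity up to the places where $\beta$ vanishes.
\end{rmk}

\section{An identifiability theorem for histories with ghosts}\label{sec:main}

\begin{thm}\label{thm:main}
Let $\theta$ and $\theta'$ be admissible histories of the same $d\ge1$ sampled populations, and let $\theta$ be nonresonant.
If $L_\theta(\bn)=L_{\theta'}(\bn)$ for all $\bn\in\bbN_0^d$, then $\theta=\theta'$ up to the labels of unsampled and ancestral populations.
In particular, this holds if their expected folded spectra agree for all sample sizes.
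\end{thm}

We prove Theorem \ref{thm:main} one epoch at a time, using the following statement.

\begin{prop}\label{prop:epoch}
Suppose that on $[0,\tau]$ two histories have population sets $P$ and $P'$, each equal to either $R$ or $R\cup\{g\}$.
If $g\in P$, assume that $\kappa_{ig}\notin\bbN_0$ for some $i\in R$.
If $g\in P'$, assume that $\kappa'_{ig}>0$ for some $i\in R$.
Suppose that $\Phi_0(f)=\Phi_0'(f)$ for every polynomial $f$ in $(x_j)_{j\in R}$.
Then $P=P'$, the rates on $[0,\tau]$ agree, and $\Phi_0=\Phi_0'$.
\end{prop}

The mechanism is easiest to see for one sampled population and one ghost, with frequencies $x$ and $y$.
Then $\beta=\kappa y$, where $\kappa=\kappa_{ig}$, and by \eqref{expansion} the observed quantity $\Phi_0((1-x)^N)$ contains the term $W(N^{-\kappa y})$.
This is a Laplace transform of $W$ in the variable $\log N$, so it can be inverted.
The $k$th term of \eqref{expansion} contributes exponents in $[k,k+\kappa]$, and these intervals may overlap.
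Analyticity separates them when $\kappa$ is not an integer.

For a statistical consequence, let $\Theta$ be a finite disjoint union of compact semialgebraic sets of parameters $(\tau,c,m,\Gamma)$, each with fixed sets $P_0,\dots,P_E$, and regard it as a subset of a Euclidean space.
Assume that its members satisfy (A1) and (A2), and fix the time scale by taking $c=1$ in the last epoch.
We sample $n$ sequences from each of the $d$ populations, and observe the folded allele counts at $\nu$ unlinked segregating sites.
As in the Poisson random field model \citep{sawyer}, these are independent draws from the normalized expected folded spectrum $p^{(n)}_\theta$.

\begin{cor}\label{cor:bayes}
There is $n_0=n_0(\Theta)$ such that the following holds for each $n\ge n_0$.
Let the true parameter $\theta_0\in\Theta$ be nonresonant, and let $\Theta_0\subseteq\Theta$ consist of the points which describe the same history, up to labels and redundant times.
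Then $p^{(n)}_\theta=p^{(n)}_{\theta_0}$ if and only if $\theta\in\Theta_0$.
If the prior satisfies $\Pi(\|\theta-\theta_0\|_2\le\eps)\ge\eps^{b}$ for some $b>0$ and all small $\eps$, then there are $a,M>0$ such that
\[
\Pi\big(\operatorname{dist}(\theta,\Theta_0)>M(\nu^{-1}\log\nu)^{a}\ \big|\ \text{data}\big)\to0
\]
in probability as $\nu\to\infty$.
\end{cor}

\section{Examples}\label{sec:examples}

\subsection{Isolation with migration, sampled on one side}

In the isolation-with-migration model \citep{nielsen}, two populations descend from a common ancestor at time $\tau_1$ and have exchanged migrants since.
Suppose that only population 1 is sampled, so that population 2 is a ghost entering at time zero.
If $\kappa_{12}\notin\bbN_0$, then the history is admissible and nonresonant.
By Theorem \ref{thm:main}, the expected numbers of segregating sites in population 1 determine $c_1$, $c_2$, $m_{12}$, $m_{21}$, $\tau_1$ and the ancestral population size.
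No other admissible history reproduces them.
In particular, no piecewise constant history of one isolated population does, whatever its number of epochs.
Some condition on $\kappa_{12}$ is necessary, since no lineage visits the ghost when $\kappa_{12}=0$.

\subsection{Archaic gene flow}

Start with a tree relating the sampled populations, with arbitrary piecewise constant sizes and migration rates, and attach unsampled branches $g_1,\dots,g_r$.
Suppose that $g_a$ last contributed migrants at time $t_a$, where $0\le t_1<\dots<t_r$.
Suppose also that it was then sending migrants, at a non-integer scaled rate, to a branch of the original tree or to one of $g_1,\dots,g_{a-1}$.
The part of $g_a$ more recent than $t_a$ carries no lineages and is omitted, so $g_a$ enters at $t_a$.
Theorem \ref{thm:main} identifies $r$, the point at which each branch is attached, and all sizes, rates and periods of gene flow.
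For $d=r=1$, it distinguishes a past period of ancestral structure from every finite sequence of size changes.

\section{Discussion}\label{sec:discussion}

Within the class of admissible histories, and away from integer values of one scaled migration rate per ghost, leaving a population unsampled costs nothing in terms of identifiability.
The result needs neither linkage information nor knowledge of ancestral alleles.

Several cases remain open.
We do not treat sizes which vary continuously, several ghosts entering at once, or a ghost whose most recent contribution is an instantaneous pulse.
We also do not know whether Theorem \ref{thm:main} needs nonresonance, although our method does.
If $\kappa_{ig}=1$ and $m_{gi}=0$, then the signed measure $(1-2x)\,\rmd x\otimes(\delta_1-\delta_0)(\rmd y)$ has zero $x$-marginal.
It lies in a finite-dimensional space invariant under the transpose of $G$, so it is the value at time zero of a nonzero solution to the equation satisfied by $D$.

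Identifiability does not imply that estimation is easy.
Our proof uses very large samples, and gives no explicit values for $n_0$ or $a$ in Corollary \ref{cor:bayes}.
It would be useful to have sample size bounds like those of \citet{bhaskar}.
The lower bounds of \citet{terhorst} suggest that convergence can be slow in rich models.

\section{Proofs of main results}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:epoch}}

Lemma \ref{lem:vertices}(i), with $\bn$ supported on $R$, gives $c_j=c_j'$ for $j\in R$.
If $P=P'=R$, then $\Phi_0=\Phi_0'$ by assumption.
Lemma \ref{lem:vertices}(ii) at the unit vectors $e_l$ then gives the remaining rates, because $\beta_j(e_l)=\kappa_{jl}$ for $j\ne l$.

Otherwise, choose $i\in R$ with $\kappa_{ig}\notin\bbN_0$ if $g\in P$, and with $\kappa'_{ig}>0$ if $g\notin P$.
In the notation of Section \ref{sec:boundary}, write
\[
z=(w,y),\qquad w=(x_j)_{j\in R\setminus\{i\}},\qquad y=x_g,\qquad\beta=\alpha(w)+\kappa y .
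\]
For a history without a ghost, $y$ is absent and $\kappa=0$.
Primes refer to the second history.
Until Step 4, all families are evaluated at $t=0$.

\medskip\noindent\emph{Step 1: properties of the boundary value.}
This step applies to both histories.
If $h\ge0$ and $h(\zero)=0$, then $W(h)=\lim_N\Phi_0((1-x_i)^NN^\beta h)\ge0$.
Hence $W$ is a positive measure on $F\setminus\{\zero\}$, and if there is a ghost, $yW$ is a finite positive measure on $F$.

Let $v\ne\zero$ be a vertex of $F$, regarded as a vertex of $Q$ with $v_i=0$.
Put $h_n=\prod_{j\ne i}(1-|z_j-v_j|)^{n^{a_j}}$ and $N=n^A$, for positive integers $a_j$ and $A$.
By \eqref{expansion} with $q=0$,
\[
\Phi_0\big((1-x_i)^Nh_n\big)=W(N^{-\beta}h_n)+O\big(N^{-1/2}\|N^{-\beta}h_n\|_{C^p}\big).
\]
Since $\log N=o(n)$, we have $\|N^{-\beta}h_n\|_{C^p}\le n^CN^{-\beta(v)}$ for large $n$, with $C$ independent of $A$.
Also $\beta(v)=\beta_i(v)$.
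For sufficiently large $A$, Lemma \ref{lem:vertices}(ii) therefore shows that the error is negligible, and
\begin{equation}\label{Wvertex}
W(N^{-\beta}h_n)=N^{-\beta(v)}\,n^{-\sum_{j\ne i}a_j\beta_j(v)+o(1)} .
\end{equation}
In particular $v\in\supp W$, since otherwise the left-hand side would be exponentially small in $n$.
If there is a ghost, the same argument with Lemma \ref{lem:vertices}(i) gives
\begin{equation}\label{Wsize}
W\big(N^{-\beta}\{1-(1-y)^n\}\big)=(2/c_g+o(1))\log n .
\end{equation}

\medskip\noindent\emph{Step 2: inverting the Laplace transform.}
Define a distribution in $(\sigma,w)\in\bbR\times[0,1]^{R\setminus\{i\}}$ by the locally finite sum
\[
J(\psi):=\sum_{k,r}W_{k,r}\big[((-\partial_\sigma)^r\psi)(\beta+k,w)\big].
\]
We claim that $J=J'$.
Let $J^q$ be the part of the sum with $k\le q$, which has compact support in $\{\sigma\ge0\}$.
For smooth $h=h(w)$, \eqref{expansion} gives $V_N(h)=J^q(N^{-\sigma}h)+O(N^{-q})$, and $V_N(h)=V'_N(h)$ by assumption.
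Put $\Delta(\varphi)=(J^q-J'^q)(\varphi(\sigma)h)$ and $\hat\Delta(\lambda)=\Delta(\lambda^{-\sigma})$.
Then $\hat\Delta(N)=O(N^{-q})$ along the integers.
Since $\hat\Delta^{(q+1)}(\lambda)=O(\lambda^{-q})$, interpolation at $q+1$ consecutive integers gives $\hat\Delta(\lambda)=O(\lambda^{-q})$ for real $\lambda\to\infty$.
Thus the Cauchy transform
\[
\Delta\big((\sigma+s)^{-1}\big)=\int_1^\infty\lambda^{-s-1}\hat\Delta(\lambda)\,\rmd\lambda
\]
extends holomorphically to $\operatorname{Re}s>-q$.
A compactly supported distribution is recovered from the jump of its Cauchy transform across the real axis, so $\Delta$ vanishes on $\{\sigma<q\}$.
As $q$ and $h$ are arbitrary, $J=J'$.

The distribution $J$ vanishes on $\{\sigma<\alpha(w)\}$.
On $\{\sigma<\alpha(w)+1,\ w\ne\zero\}$ it is the image of the positive measure $W$ under $z\mapsto(\beta,w)$.
For $l\in R\setminus\{i\}$ we have $e_l\in\supp W$, so $\alpha(e_l)$ is the least $\sigma$ with $(\sigma,e_l)\in\supp J$.
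Hence $\alpha=\alpha'$.

For smooth $h(w)$, set $J_h(\varphi)=J(\varphi(\sigma-\alpha(w))h(w))$.
Then $J_h=J_h'$, and
\[
J_h=\sum_{k\ge0}J_{h,k},\qquad J_{h,k}(\varphi):=\sum_rW_{k,r}\big[(-1)^r\varphi^{(r)}(\kappa y+k)\,h(w)\big].
\]
The term $J_{h,k}$ is supported in $[k,k+\kappa]$, and is analytic on $(k,k+\kappa)$ by Lemma \ref{lem:analytic}(ii).
We will use the following observation.
\begin{quote}
$(*)$ Let $\kappa>0$ be a non-integer, and for $k\in\bbN_0$ let $\Delta_k$ be a distribution supported in $[k,k+\kappa]$ and analytic on $(k,k+\kappa)$.
If $\sum_{k'}\Delta_{k'}$ is analytic near $k+\kappa$, then $\supp\Delta_k\subseteq\{k\}$.
If the sum is zero, then every $\Delta_k$ is zero.
\end{quote}
Indeed, $k+\kappa$ is not an endpoint of any other interval, so $\Delta_k$ is itself analytic near $k+\kappa$.
It vanishes to the right of that point, and hence on $(k,\infty)$.
If the sum is zero this holds for all $k$, and then the terms have disjoint supports.

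\medskip\noindent\emph{Step 3: the rates agree.}
Suppose first that $g\notin P$, so that $\kappa=0<\kappa'$.
Take $h\equiv1$.
Then $J_1$ is supported on the integers, while on $(0,1)$ the distribution $J_1'$ is the image of $W'$ under $z\mapsto\kappa'y$.
By positivity, the measure $yW'$ is concentrated on $\{\zero\}\cup\{y\ge1/\kappa'\}$.
The left-hand side of \eqref{Wsize} for $W'$ is then $n\,(yW')(\{\zero\})+O(1)$, a contradiction.

Hence $g\in P$ and $\kappa\notin\bbN_0$.
Positivity and $e_g\in\supp W$ give $\kappa\in\supp J_{1,0}$, so $J_1$ is not analytic at $\kappa$, by $(*)$.
But $J_1'$ is analytic outside $\bbN_0\cup(\kappa'+\bbN_0)$, so $\kappa\in\kappa'+\bbN_0$.
In particular $\kappa'\notin\bbN_0$ and $g\in P'$.
Exchanging the two histories gives $\kappa=\kappa'$, and so $\beta=\beta'$.

Applying $(*)$ to $J_h-J_h'$ now gives $J_{h,0}=J'_{h,0}$ for every $h$.
By Lemma \ref{lem:expansion}(i) and $c_i=c_i'$, the distributions $W$ and $W'$ agree on all functions $\varphi(\kappa y)h(w)$.
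Hence $W=W'$, and \eqref{Wsize} gives $c_g=c_g'$.
Varying the $a_j$ in \eqref{Wvertex} gives $\beta_j(e_l)=\beta_j'(e_l)$ for all $j,l\ne i$.
This number is $\kappa_{jl}$ when $j\ne l$, and is the row sum $\sum_{l'}\kappa_{jl'}$ when $j=l$, so $\kappa_{ji}$ is determined as well.
The rates $\kappa_{il}$ are the coefficients of $\beta$.
Thus all rates agree.

\medskip\noindent\emph{Step 4: the joint spectra agree.}
We may now apply Lemma \ref{lem:expansion} to $D=\Phi-\Phi'$.
For this family, $V_N(0)(h)=0$ whenever $h=h(w)$.
The argument of Step 2 gives $J=0$, and $(*)$ gives $J_{h,k}=0$ for all $h$ and $k$.
The boundary value of $D$ is analytic in $t$.
If it were not identically zero, it would vanish to some finite order $k$ at $t=0$.
By Lemma \ref{lem:expansion}(iii), we would then have $J_{h,k}(\varphi)=W_{k,0}(0)[\varphi(\kappa y+k)h(w)]$ with $W_{k,0}(0)\ne0$, which is impossible.
Lemma \ref{lem:uc} therefore gives $D_0=0$.

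\subsection{Proof of Theorem \ref{thm:main}}

Insert redundant times, with identity matrices, so that both histories have the same times $\tau_e$.
We show by induction on $e$ that, after relabeling, the histories agree before $\tau_e$ and $\Phi_{\tau_e-}=\Phi'_{\tau_e-}$.
For $e=0$ this is the hypothesis.

Assume the claim for $e$.
By \eqref{evolution} and the positivity and full support of $\Phi_{\tau_e}$, the support of $\Phi_{\tau_e-}$ is $\Gamma_e[0,1]^{P_e}$.
By (A1), this is a parallelepiped whose edges at the origin are the nonzero columns of $\Gamma_e$.
Thus $\Gamma_e$ and $\Gamma'_e$ have the same nonzero columns, which we index by a common set $R$.
These columns are independent, so every polynomial in $(x_j)_{j\in R}$ can be written as $f\circ\Gamma_e$, and $\Phi_{\tau_e}$ and $\Phi'_{\tau_e}$ agree on all such polynomials.

By (A2) and nonresonance, Proposition \ref{prop:epoch} applies.
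It shows that epoch $e$ is the same in both histories, and that $\Phi_{\tau_e}=\Phi'_{\tau_e}$.
If this is not the last epoch, then \eqref{evolution} and the invertibility of $U_s$ on polynomials give $\Phi_{\tau_{e+1}-}=\Phi'_{\tau_{e+1}-}$.
The refined histories are therefore equal.
By (A3), deleting all redundant times recovers the original ones.

\subsection{Proof of Corollary \ref{cor:bayes}}

The entries of $p^{(n)}_\theta$ are built from matrix exponentials, and are analytic near $\Theta$.
They are positive, because with positive probability no merger occurs before the last epoch.
By subsampling, the sets $Z_n=\{(\theta,\theta'):p^{(n)}_\theta=p^{(n)}_{\theta'}\}$ decrease in $n\ge2$.
The ring of germs of analytic functions along a compact semianalytic set is Noetherian \citep{frisch}, so $Z_n$ is constant from some $n_0$ onwards.

If $(\theta_0,\theta)\in Z_{n_0}$, it follows that $L_\theta=\lambda L_{\theta_0}$ for some $\lambda>0$.
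Multiplying the times of $\theta_0$ by $\lambda$ and dividing its rates by $\lambda$ multiplies $L_{\theta_0}$ by $\lambda$, and preserves nonresonance.
Theorem \ref{thm:main} and our choice of time scale give $\lambda=1$ and $\theta\in\Theta_0$.
The converse is clear.

We use Theorem 2.1 of \citet{ggv} in the following form.
Suppose that $\eps_\nu\to0$ and $\nu\eps_\nu^2\to\infty$, and that the model can be covered by $\exp(\nu\eps_\nu^2)$ Hellinger balls of radius $\eps_\nu$.
Suppose also that the prior gives mass at least $\exp(-C\nu\eps_\nu^2)$ to the set where the first two moments of $\log(p_{\theta_0}/p_\theta)$ under $p_{\theta_0}$ are at most $\eps_\nu^2$.
Then, for large $M$, the posterior mass outside the Hellinger ball of radius $M\eps_\nu$ around $p_{\theta_0}$ tends to zero in probability.

As \citet{kirichenko} do for phylogenetic trees, we check these conditions by comparing statistical and Euclidean distances for each discrete structure separately.
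On each piece of $\Theta$, the entries of $p^{(n)}_\theta$ are Lipschitz and bounded below.
Hence the Hellinger covering numbers are polynomial in $1/\eps$, and near $\theta_0$ both moments are at most $C\|\theta-\theta_0\|_2^2$.
The conditions hold with $\eps_\nu=C(\nu^{-1}\log\nu)^{1/2}$.
Finally, the {\L}ojasiewicz inequality \citep[Theorem 6.4]{bierstone} states that continuous subanalytic functions $f_1,f_2$ on a compact subanalytic set, with $f_1^{-1}(0)\subseteq f_2^{-1}(0)$, satisfy $|f_2|\le C|f_1|^{2a}$ for some $a>0$.
Take $f_1=\|p^{(n)}_\theta-p^{(n)}_{\theta_0}\|_2$ and $f_2=\operatorname{dist}(\theta,\Theta_0)$.

\section{Proofs of technical lemmas}\label{sec:lemmas}

Let $\calE_n(f)$ be the uniform distance from $f$ to the polynomials of degree at most $n$.
We use the classical inequalities of Jackson, Bernstein and Markov \citep{devore} in the forms $\calE_n(f)\le Cn^{-a}\|f\|_{C^a}$ for $a\in\bbN$, and
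\begin{align}
\calE_n(f)&\le Cn^{-2}\sum_j\big(\|K_jf\|+\|\partial_jf\|\big)&&\text{for smooth }f,\label{jackson}\\
\|K_jf\|+\|\partial_jf\|&\le Cn^2\|f\|&&\text{for $f$ of degree at most }n.\label{markov}
\end{align}
The statements involving $K_j$ reduce to their trigonometric versions under $x_j=(1-\cos\vartheta_j)/2$, since $\partial_{\vartheta_j}^2=K_j+(\frac12-x_j)\partial_j$.

\subsection{Proof of Lemma \ref{lem:basic}}

By Jensen's inequality, $a(s)=\bbE_{\bn}|\bn(s)|$ satisfies $a'\le-\frac12(\min_jc_j)(a^2/|P|-a)$.
Hence $\bbE_{\bn}|\bn(s)|\le C/s$ for $0<s\le\tau$, uniformly in $\bn$.
We claim that, for polynomials $f$,
\begin{equation}\label{smoothing}
\|K_jU_sf\|+\|\partial_jU_sf\|\le C\|f\|/s,\qquad0<s\le\tau .
\end{equation}
The Bernstein polynomial $B_Nf(x)$ is the mean of $f$ at the allele frequencies of a sample of $N$ individuals per population, whose alleles are independent and Bernoulli$(x_j)$ in population $j$.
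By duality, $U_sB_Nf(x)$ is the same mean when the independent alleles are assigned to the ancestors of the sample at time $s$.
Given the genealogy and the other coordinates, its dependence on $x=x_j$ has the form $b(x)=\bbE[b_X]$, where $X\sim\operatorname{Bin}(n,x)$, $n=n_j(s)$ and $|b_X|\le\|f\|$.
We have $|b'|\le2n\|f\|$ and
\[
x^2(1-x)^2b''(x)=\bbE\big[b_X\{(X-nx)^2-nx(1-x)-(1-2x)(X-nx)\}\big].
\]
Since $\bbE|X-nx|\le2nx(1-x)$, this gives $|x(1-x)b''|\le4n\|f\|$.
Averaging over the genealogy and letting $N\to\infty$ proves \eqref{smoothing}.

The functional \eqref{last} is bounded by $C\|f\|_{C^1}$.
Working from older epochs to younger ones, assume that $\Phi_\tau$ has this property.
For $t<\tau$ and $f$ of degree at most $n$, equations \eqref{evolution}, \eqref{markov} and \eqref{smoothing} give
\[
|\Phi_t(f)|\le C\|f\|\Big(\int_0^\tau\min\{n^2,1/s\}\,\rmd s+\frac1{\tau-t}\Big).
\]
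This proves the logarithmic bound.
Now write a polynomial $f$ as a telescoping sum of its best approximations of degrees $2^k$.
Since $\calE_n(f)\le C\|f\|_{C^1}/n$, we obtain $|\Phi_t(f)|\le C_t\|f\|_{C^1}$, so $\Phi_t$ has order one.

The operators in \eqref{evolution} and the functional \eqref{last} respect the symmetry $x\mapsto\one-x$.
The cone of nonnegative polynomials vanishing at $\zero$ and $\one$ is preserved by $U_s$ and by composition with $\Gamma_e$.
Both $S$ and \eqref{last} are nonnegative on this cone, and hence so is $\Phi_t$.
Bernstein approximation extends positivity to smooth functions.

\subsection{Proof of Lemma \ref{lem:analytic}}

We combine a maximal regularity estimate in the manner of \citet{daprato} with the parameter trick of \citet{angenent}.
The semigroup $U_s$ acts by contractions on the quotient of $C(Q)$ by the polynomials of degree at most $n$.
By \eqref{jackson} and \eqref{smoothing}, its norm there is at most $C/(n^2s)$.
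The semigroup property improves this to
\begin{equation}\label{decay}
\calE_n(U_sf)\le Ce^{-n^2s/C}\calE_n(f),\qquad0\le s\le\tau .
\end{equation}

Let $X^a$ be the Banach space with norm $\|f\|+\sup_nn^a\calE_n(f)$.
The bound $\calE_{2n}(f_1f_2)\le\|f_1\|\calE_n(f_2)+2\|f_2\|\calE_n(f_1)$ shows that $X^1$ is an algebra.
Dyadic decomposition and \eqref{markov} show that $K_j$ and $\partial_j$ are bounded from $X^{a+2}$ to $X^a$ for $a>0$.
In particular, $C^3\subset X^3\subset C^1$ and $\bigcap_aX^a=C^\infty$, so $U_s$ preserves smoothness.

Let $\mathcal Y^a$ consist of the continuous maps $[0,1]\to C(Q)$ which are bounded in $X^a$.
Elements of $\mathcal Y^3$ are continuous into $X^{5/2}$, so $K_j$ and $\partial_j$ map $\mathcal Y^3$ boundedly to $\mathcal Y^1$.
Fix $t_0\in I$.
By \eqref{decay}, the operator
\[
(\mathcal RY)(s)=\int_0^sU_{(s-u)(\tau-t_0)}Y(u)\,\rmd u
\]
is bounded from $\mathcal Y^1$ to $\mathcal Y^3$.

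Fix $j$ and let $Z=x_j(1-x_j)\partial_j$, so that $e^{\zeta Z}f=f\circ\phi^j_\zeta$.
For smooth $f$ and real $(t,\zeta)$ near $(t_0,0)$, put $Y(s)=e^{-(1-s)\zeta Z}U_{s(\tau-t)}e^{\zeta Z}f$.
Then $Y(0)=f$ and $Y'=((\tau-t_0)G+B)Y$, where
\[
B=\zeta Z+(\tau-t)e^{-(1-s)\zeta Z}Ge^{(1-s)\zeta Z}-(\tau-t_0)G .
\]
We have $K_j=Z\partial_j$ and
\begin{equation}\label{conjugate}
e^{-\zeta Z}\partial_je^{\zeta Z}=e^{\zeta}(1-x_j+e^{-\zeta}x_j)^2\partial_j .
\end{equation}
Hence $B$ is a combination of the operators $K_l$ and $\partial_l$, with coefficients which are smooth in $(s,x)$, holomorphic in $(t,\zeta)$, and zero at $(t_0,0)$.
In a complex neighborhood of $(t_0,0)$, the operator $\mathcal RB$ therefore has norm at most $1/2$ on $\mathcal Y^3$.
Duhamel's formula gives $Y=(1-\mathcal RB)^{-1}Y_0$, where $Y_0(s)=U_{s(\tau-t_0)}f$.
This extends $Y$ holomorphically, with norm at most $C\|f\|_{C^3}$.
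By \eqref{evolution},
\[
\Phi_t(f\circ\phi_\zeta^j)=(\tau-t)\int_0^1Se^{(1-s)\zeta Z}Y(s)\,\rmd s+\Phi_\tau(Y(1)).
\]
The functionals $\Phi_\tau$ and $Se^{\zeta Z}$ are bounded on $C^1$, and the latter is entire in $\zeta$.
Compactness of $I$ gives $\Phi\in\calA$.

For (i), let $f$ have compact support in $O$.
The function $\zeta\mapsto T_t(f\circ\phi_\zeta^j)$ vanishes near zero, and is real analytic on $\bbR$ by the group property, so it vanishes identically.
For (ii), use the coordinate $\log(x_j/(1-x_j))$, in which $\phi^j_\zeta$ is a translation.
On compact sets, Cauchy's estimates bound the $k$th derivative of the distribution by $C^{k+1}k!$ in a fixed negative Sobolev norm.
Sobolev embedding gives analyticity.

Finally, let $f=\prod_jx_j^2(1-x_j)^2$.
Propagating $f$ to the last epoch by \eqref{evolution} gives a polynomial which vanishes at $0$ and $1$.
It is positive on $(0,1)$, because with positive probability no merger occurs before that epoch.
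Hence $\Phi_t(f)>0$.
As $f$ is a $C^1$ limit of functions supported in the interior of $Q$, the support of $\Phi_t$ meets the interior.
By (i), it is all of $Q$.

\subsection{Proof of Lemma \ref{lem:vertices}}

(i) By symmetry, \eqref{evolution} and \eqref{smoothing}, the left-hand side is $\Lambda+O(1)$, where $\Lambda=\int_0^\tau\bbE_{\bn}|\bn(s)|\,\rmd s$.
Put $b=2+\sqrt{\log|\bn|}$ and $\Psi(\bk)=\sum_j(2/c_j)\log(k_j+b)$.
Mergers in $j$ contribute
\[
k_j(k_j-1)\log\Big(1-\frac1{k_j+b}\Big)=-k_j+O(b)
\]
to the drift of $\Psi$ at $\bk$, and migration contributes $O(|\bk|/b)$.
Dynkin's formula gives $\Psi(\bn)-\bbE\Psi(\bn(\tau))=(1+O(1/b))\Lambda+O(b)$.
Since $\bbE|\bn(\tau)|\le C$, we have $\bbE\Psi(\bn(\tau))=O(\log b)$, and the claim follows.

(ii) Put $\xi_j=|x_j-v_j|$, $|\xi|=\sum_j\xi_j$, $f=\prod_j(1-\xi_j)^{n_j}$ and $\gamma_j=c_j\beta_j(v)/2$.
We have $G\xi_j=\sum_lm_{jl}(|x_l-v_j|-\xi_j)$, so for some constant $C_0$,
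\begin{equation}\label{drift}
\gamma_j-C_0|\xi|\le G\xi_j\le(1-\xi_j)(\gamma_j+C_0|\xi|).
\end{equation}
Let $\rho_j(s)=n_j/(1+c_jn_js/2)$.
Then $\rho_j'=-c_j\rho_j^2/2$ and $\int_0^s\rho_j=(2/c_j)\log(1+c_jn_js/2)$.

For the upper bound, let $s_n=(\log n)^{-2}$ and $\lambda_j(s)=\rho_j(s)-C_0\int_0^s\sum_l\rho_l$.
For large $n$ and $s\le s_n$, we have $(\log n)^2/C\le\lambda_j\le\rho_j$.
Hence $-\lambda_j'\ge c_j\lambda_j^2/2+C_0\sum_l\lambda_l$.
By \eqref{drift}, the function
\[
H_s=\exp\Big(-\sum_j\lambda_j(s)\xi_j-\int_0^s\sum_j\gamma_j\lambda_j\Big)
\]
satisfies $\partial_sH\ge GH$ and $H_0\ge f$.
Therefore $0\le U_sf\le H_s$, and $\|U_{s_n}f\|\le n^{-\sum_ja_j\beta_j(v)+o(1)}$.
Since $v\notin\{\zero,\one\}$, we also have $H_s\le\exp(-(\log n)^2/C)$ on $[0,\frac12]^P$ and on $[\frac12,1]^P$.
By Markov's inequality on these two cubes, $SU_sf$ is smaller than any power of $1/n$, uniformly for $s\le s_n$.
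The upper bound now follows from \eqref{evolution} with $t'=s_n$ and Lemma \ref{lem:basic}.

For the lower bound, take $\lambda_j=\rho_j+b(s)$, where $b(0)=0$ and $b'=(C_0+\max_jc_j)\sum_l\lambda_l$.
Then $0\le b\le C\log n$ on $[0,\tau]$, and $-\lambda_j'\le c_j\lambda_j(\lambda_j-1)/2-C_0\sum_l\lambda_l$.
Fix a small $\eps>0$, so that $\lambda_j\ge3$ on $[0,\eps]$ for large $n$, and set
\[
H_s=\exp\Big(-\int_0^s\sum_j\gamma_j\lambda_j\Big)\prod_j(1-\xi_j)^{\lambda_j(s)} .
\]
Using \eqref{drift} and $\xi_j\le-\log(1-\xi_j)\le\xi_j/(1-\xi_j)$, we find that $\partial_sH\le GH$.
As $H_0=f$, it follows that $U_\eps f\ge H_\eps$.
For large $n$ this is at least $n^{-\sum_ja_j\beta_j(v)-C\eps}$ on $\{|\xi|<\eps\}$, with $C$ independent of $\eps$.
This set has positive $\Phi_\eps$-measure by Lemma \ref{lem:analytic}, and $\Phi_0(f)\ge\Phi_\eps(U_\eps f)$ by \eqref{evolution}.
Let $n\to\infty$ and then $\eps\to0$.

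\subsection{Proof of Lemma \ref{lem:expansion}}

Write $x=x_i$, $c=c_i$ and $\mu=\sum_l\kappa_{il}$.
Then
\[
G=\frac c2\big(x(1-x)\partial_x^2+(\beta-\mu x)\partial_x\big)+G_0+xG_1,
\]
where $G_0$ and $G_1=\sum_{j\ne i}m_{ji}\partial_j$ act only on $z$, have order at most two, and do not raise the degree of polynomials.
By \eqref{evolution}, $\partial_t\Phi_t(f)+\Phi_t(Gf)+Sf=0$, and $D$ satisfies the same equation without $S$.
Taking $f=(1-x)^Nh$ with $N\ge2$ gives
\begin{equation}\label{recursion}
V_N=\Big(1-\frac{\beta}{N-1+\mu}\Big)V_{N-1}+\omega_N\big(\partial_tV_N+G_0^*V_N+G_1^*(V_N-V_{N+1})+S_N\big).
\end{equation}
Here stars denote transposes, and $\omega_N=2/(cN(N-1+\mu))$.
The source term is $S_N(h)=-Nh(\zero)+\sum_{j\ne i}\partial_jh(\zero)$ for $\Phi$, and $S_N=0$ for $D$.

Put $u_N=N^\beta V_N$.
Since $(N/(N-1))^\beta(1-\beta/(N-1+\mu))=1+O(N^{-2})$, equation \eqref{recursion} becomes
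\begin{equation}\label{urecursion}
u_N-u_{N-1}=\omega_N(\partial_tu_N+N^\beta S_N)+N^{-2}\sum_{a=-1}^1A_{N,a}^*u_{N+a}.
\end{equation}
The $A_{N,a}$ are differential operators in $z$ of order at most two, independent of $t$.
Their coefficients are entire in $z$ and have complete expansions in the terms $N^{-k}(\log N)^r$, with $k\ge0$ and $r\le2$, uniformly on compact complex sets.

The operations $\partial_t$, $\partial_j^*$ and multiplication by an entire function $a(z)$ map $\calA_{p,\eta}$ boundedly into $\calA_{p+1,\eta'}$ for some $\eta'>0$.
This follows respectively from Cauchy's estimate, from \eqref{conjugate}, and from $a\cdot(h\circ\phi^j_\zeta)=((a\circ\phi^j_{-\zeta})h)\circ\phi^j_\zeta$.
The last identity and Lemma \ref{lem:analytic} also give $u_N=O(N^b)$ in some $\calA_{p,\eta}$, for some $b\in\frac14+\frac12\mathbb Z$.

Call a finite sum of terms $N^{-k}(\log N)^r$, with $k\ge0$ and coefficients in $\calA$, an expansion.
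Suppose that $u_N$ is an expansion plus $O(N^b)$.
Apart from the term $-2\delta_{\zero}/(cN)$, which is present only for $\Phi$, the right-hand side of \eqref{urecursion} is then an expansion with $k\ge2$, plus $O(N^{b-3/2})$.
Sum over $N$, using the Euler--Maclaurin formula and the completeness of $\calA_{p,\eta}$.
We find that $u_N$ is a constant family, plus $-(2/c)(\log N)\delta_{\zero}$ in the case of $\Phi$, plus an expansion with $k\ge1$, plus $O(N^{b-1/2})$.
Finitely many repetitions give \eqref{expansion} for any $q$.
They also give (i), and $u_N=W+O(N^{-1/2})$ when $T=D$.

If $T=D$ and $W\equiv0$, then summing \eqref{urecursion} from $N+1$ to infinity improves $u_N=O(N^{-b})$ to $u_N=O(N^{-b-1/2})$ for every $b\ge0$.
This proves (ii).

For (iii), let $u_N^{(j)}=\partial_t^ju_N|_{t=0}$.
We claim that, for $r=0,\dots,k$,
\[
u_N^{(k-r)}=\frac{(-2/c)^r}{r!}N^{-r}\,\partial_t^kW(0)+O(N^{-r-1/2})
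\]
in the dual of some $C^p(F)$.
The case $r=0$ is known.
Assume the claim for some $r<k$, and put $j=k-r-1$.
Then $u_N^{(j)}\to0$.
Differentiate \eqref{urecursion} $j$ times at $t=0$ and sum from $N+1$ to infinity.
If $u_N^{(j)}=O(N^{-b})$, we obtain
\[
u_N^{(j)}=\frac{(-2/c)^{r+1}}{(r+1)!}N^{-r-1}\,\partial_t^kW(0)+O(N^{-r-3/2})+O(N^{-b-1/2}).
\]
Applying this for $b=0,\frac12,\dots,r+1$ proves the claim for $r+1$.
The case $r=k$ gives (iii).

\subsection{Proof of Lemma \ref{lem:uc}}

Define
\[
a_N:=\sup_{t\in I}\,\sup_{\bk}\,2^{-|\bk|}|V_N(t)(z^{\bk})| .
\]
By Lemma \ref{lem:expansion}(ii), $a_N$ decays faster than any power of $N$.
We show that it decays exponentially.

By Lemma \ref{lem:analytic}, $t\mapsto V_N(t)(z^{\bk})$ is holomorphic in a fixed neighborhood of $I$, and bounded there by $C(N+|\bk|)^3$.
For every $\ell\ge1$, we claim that $\partial_tV_N$, $G_0^*V_N$ and $G_1^*V_N$ have size at most $C\ell^2(a_N+N^3e^{-\ell})$ in the norm defining $a_N$.
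For $\partial_t$, approximate $2^{-|\bk|}V_N(t)(z^{\bk})$ in $C^1(I)$ to within $CN^3e^{-\ell}$ by a polynomial in $t$ of degree $O(\ell)$, and apply Markov's inequality.
For the other two, note that $G_0z^{\bk}$ and $G_1z^{\bk}$ are combinations of monomials of degree at most $|\bk|$, whose coefficients have absolute sum $O(|\bk|^2)$.
Use the definition of $a_N$ when $|\bk|\le2\ell$, and the bound $C(N+|\bk|)^3$ otherwise.

Multiplication by $\beta$ has norm at most $2\mu$, so \eqref{recursion} gives
\[
\Big(1-\frac{2\mu}{N-1}\Big)a_{N-1}\le a_N+\frac{C\ell^2}{N^2}\big(a_N+a_{N+1}+N^3e^{-\ell}\big).
\]
Put $q=2\mu+1$ and $b_N=\sup_{N'\ge N}(N')^qa_{N'}$.
For large $N$ we have $(1-1/N)^q\le1-2\mu/(N-1)$, and hence
\[
b_{N-1}\le b_N+\frac{C\ell^2}{N^2}\big(b_N+N^{q+3}e^{-\ell}\big).
\]
Choosing $\ell=(2q+7)\lambda$, we obtain constants $C_1$ and $N_0$ such that
\begin{equation}\label{step}
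b_N\le e^{-\lambda}\ \Longrightarrow\ b_{N-1}\le\exp(-\lambda+C_1\lambda^2/N^2)
\qquad\text{for }N\ge N_0,\ \lambda\ge\tfrac12\log N .
\end{equation}

Enlarge $N_0$ so that $N/C_1\ge\log N$ for $N\ge N_0$.
For a large integer $M$, let $\lambda_N=(1/\log M+C_1/N)^{-1}$.
Then $\lambda_N\ge\frac12\log N$ for $N_0\le N\le M$, and since $\lambda_N/N$ is decreasing,
\[
\lambda_N-\lambda_{N-1}=C_1\frac{\lambda_N\lambda_{N-1}}{N(N-1)}\ge C_1\frac{\lambda_N^2}{N^2}.
\]
Also $b_M\le1/M\le e^{-\lambda_M}$.
Downward induction with \eqref{step} gives $b_N\le e^{-\lambda_N}$ for $N_0\le N\le M$.
Letting $M\to\infty$ gives $a_N\le e^{-N/C_1}$ for $N\ge N_0$.

For each $\bk$, the distribution $\psi\mapsto D_0(\psi(1-x_i)z^{\bk})$ thus has $N$th moment $O(e^{-N/C_1})$.
Its Cauchy transform is holomorphic outside the closed disc of radius $e^{-1/C_1}$, so it is supported in $[0,e^{-1/C_1}]$.
By density of polynomials, $D_0$ vanishes on $\{x_i<1-e^{-1/C_1}\}$.
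By Lemma \ref{lem:analytic}(i) it vanishes on $\{x_i<1\}$, and by the symmetry in Lemma \ref{lem:basic} it also vanishes on $\{x_i>0\}$.
Hence $D_0=0$.

\end{document}
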